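\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{nota}[lma]{Notation}
\newtheorem{eg}[lma]{Example}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cat}{\mathsf{C}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gl}{\mathrm{gl}_1}

\title{Equivariant bundles and twists of $K$-theory}
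\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Lie group $G$ and a unitarily regular strongly self-absorbing $G$-algebra $(\D,\delta)$, we classify equivariant bundles with fiber $\D\otimes\K$ over an arbitrary finite $G$-CW complex by means of an equivariant cohomology theory. For a suitable action on $\Oi$, the classifying theory is given by the units of equivariant $K$-theory.

Local triviality of the bundles follows from an equivariant Fell condition. This is deduced from a triviality theorem for unital bundles, valid for locally compact groups, which we prove by adapting the fiber-to-bundle method of Forough and Gardella.
\end{abstract}

\maketitle

\section{Introduction}

Bundles of $C^*$-algebras are the standard way of twisting $K$-theory. By the theorem of Dixmier and Douady, bundles of compact operators account for the twists in $H^3(X;\mathbb Z)$. Dadarlat and Pennig \cite{DP1,DP2} showed that the higher twists appear when the fiber is $\D\otimes\K$, for a strongly self-absorbing algebra $\D$. Their theory has three parts. Fell's condition implies local triviality, as a consequence of a theorem of Dadarlat and Winter \cite{DW}. The bundles are classified by a cohomology theory. For $\D=\Oi$, this theory is the unit spectrum $\gl(KU)$.

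We are concerned with the problem of extending this theory to actions of compact groups. The case of compact operators is due to Atiyah and Segal \cite{AS}. Evans and Pennig constructed equivariant higher twists over $SU(n)$ in \cite{EP1}, and in \cite{EP2} they classified bundles with fiberwise circle actions of infinite tensor product type. Bianchi and Pennig studied actions of $\mathbb Z/p$ on UHF algebras. Izumi and Ohara refer to these examples in the introduction of \cite{IO}, and record that a general theory was missing. Since then, Kamikawa \cite{Kam} has developed a version for compact groups based on the group of equivariant automorphisms of the fiber, which is the structure group for fiberwise actions. In the motivating examples, such as a group acting on itself by conjugation, the group moves the base and the stabilizers vary. To our knowledge, this situation has remained open for general groups and fibers, as has automatic local triviality.

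Our main result covers all compact Lie groups and arbitrary actions on the base. Write $\K$ for the compact operators on $L^2(G)\otimes\ell^2$, and set $\DD=\D\otimes\K$. A \emph{$\delta$-bundle} is an equivariantly locally trivial bundle whose fibers are invertible under tensor product, with $\DD$ playing the role of the unit; see Definition~\ref{df:bundle}. The basic examples are the bundles with fiber $\DD$.

\begin{thmx}\label{thmA}
Let $G$ be a compact Lie group, let $(\D,\delta)$ be a unitarily regular strongly self-absorbing $G$-algebra, and let $X$ be a finite $G$-CW complex.
\begin{enumerate}
\item If a separable $G$-$C(X)$-algebra $A$ satisfies Fell's condition, then $A\otimes\K$ is a $\delta$-bundle with fiber $\DD$.
\item There are a $G$-equivariant cohomology theory $E_\delta^*$ and a natural bijection between $E_\delta^1(X)$ and the isomorphism classes of $\delta$-bundles over $X$, under which sums correspond to tensor products.
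\item For a closed subgroup $H\leq G$, the group $E^1_\delta(G/H)$ consists of the conjugacy classes of invertible $H$-algebras, and
\[
E_\delta^n(G/H)\cong\begin{cases}0,& n\geq 2,\\ V_H^\times,& n=0,\\ \pi_{-n-1}(\U(\D^H)),& n\leq -1.\end{cases}
\]
Here $V_H$ is the monoid of homotopy classes of projections in $\DD^H$ under tensor product.
\end{enumerate}
\end{thmx}

Unitary regularity (Definition~\ref{df:ssa}) is the hypothesis used in \cite{FG}. It holds for infinite tensor product actions of compact groups on UHF algebras, and for every action absorbing $\id_\ZZ$. The coefficients in (3) are in general unstable invariants of the fixed point algebras. They become equivariant $K$-groups under natural assumptions (Theorem~\ref{thm:units}), and we obtain the following.

\begin{thmx}\label{thmB}
Every compact Lie group $G$ has a strongly self-absorbing action on $\Oi$ such that, for every finite $G$-CW complex $X$, the isomorphism classes of equivariant bundles over $X$ with fiber $\Oi\otimes\K$ form a group naturally isomorphic to $\gl(KU_G)^1(X)$.
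\end{thmx}

Here $\gl(KU_G)$ is the cohomology theory whose value at $G/H$ is the unit spectrum of $H$-equivariant $K$-theory. Thus every twist by units of equivariant $K$-theory is realized by exactly one bundle. All our cohomology theories are graded by the integers; we do not construct an $RO(G)$-grading.

The analytic input is the following equivariant form of the theorem of Dadarlat and Winter, in which the group need not be compact or amenable.

\begin{thmx}\label{thmC}
Let $G$ be a second countable, locally compact group, and let $(\D,\delta)$ be a unitarily regular strongly self-absorbing $G$-algebra. Let $X$ be a compact metrizable $G$-space with $X/G$ Hausdorff and finite-dimensional. Let $A$ be a separable, unital $G$-$C(X)$-algebra such that $A_x$ is $G_x$-equivariantly isomorphic to $\D$ for every $x\in X$. Then $A$ is $C(X)$-linearly cocycle conjugate to $C(X)\otimes\D$. If $G$ is compact, it is $C(X)$-linearly conjugate to $C(X)\otimes\D$.
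\end{thmx}

Some restriction on the dimension is needed even for the trivial group; see Example~4.8 in \cite{HRW}.

The proof of Theorem~\ref{thmC} takes its main idea from the work of Forough and Gardella \cite{FG}, which builds on \cite{HRW}. They express absorption through approximate conditions, one of which is almost equivariance over a compact subset of $G$. Such conditions spread from a fiber to a neighborhood, and the local solutions can be joined along paths of almost invariant unitaries. We apply this scheme to an \emph{inclusion} of bundles, and glue the unitaries themselves (Proposition~\ref{prop:glue}). Used over $X/G$ for the two inclusions $A\subseteq A\otimes\D\supseteq C(X)\otimes\D$, it gives triviality where \cite{FG} gives absorption. For the classification, we compute over a single orbit with the homotopies introduced in \cite{DP1}, and then assemble the orbits.

\section{Triviality of bundles with strongly self-absorbing fibers}

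In this section we prove Theorem~\ref{thmC}. Throughout the section, $G$ is second countable and locally compact.

A \emph{conjugacy} is an equivariant isomorphism. For a compact $G$-space $X$, a \emph{$G$-$C(X)$-algebra} is a $G$-algebra $A$ with an equivariant unital homomorphism from $C(X)$ to the center of $M(A)$. In contrast with \cite{FG}, the action on $X$ may be nontrivial. We write $A|_N$ for the restriction to a closed set $N$, and $A_x$ for the fiber over $x$, which carries an action of the stabilizer $G_x$. For $a\in A$, the function $x\mapsto\|a_x\|$ is upper semicontinuous, and its maximum is $\|a\|$. Spaces of homomorphisms carry the point-norm topology.

\subsection{Strongly self-absorbing actions}

We recall two notions from \cite{Sz1,Sz2}.

\begin{df}\label{df:ssa}
A separable, unital $G$-algebra $(\D,\delta)$ is \emph{strongly self-absorbing} if there are a conjugacy $\theta\colon\D\to\D\otimes\D$ and unitaries $v_n\in\D\otimes\D$, asymptotically invariant uniformly on compact subsets of $G$, with $v_n\theta(d)v_n^*\to d\otimes1$ for all $d\in\D$.

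It is \emph{unitarily regular} if for every compact $K_G\subseteq G$ and $\ep>0$ there is $\gamma>0$ with the following property. The commutator of any two unitaries that are $\gamma$-invariant over $K_G$ is joined to $1$ by a path of unitaries that are $\ep$-invariant over $K_G$.
\end{df}

From now on, $(\D,\delta)$ has both properties. The algebra $\D$ is simple and nuclear. Apart from this, we only use the following result of Szab\'o.

\begin{thm}\label{thm:szabo}
There are a conjugacy $\theta\colon\D\to\D\otimes\D$ and norm-continuous paths of unitaries $(v_t)_{t\geq0}$ and $(v'_t)_{t\geq0}$ in $\D\otimes\D$, starting at $1$ and asymptotically invariant uniformly on compact subsets of $G$, such that
\[
\lim_{t\to\infty}v_t\theta(d)v_t^*=d\otimes1\quad\text{and}\quad\lim_{t\to\infty}v'_t\theta(d)v_t'^*=1\otimes d
\]
for all $d\in\D$. If $G$ is compact, the paths can be chosen to be invariant.
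\end{thm}
\begin{proof}
This is Theorem~3.15 in \cite{Sz2}, applied to $\theta$ and the two factor embeddings. For compact $G$, that theorem gives paths which are also almost invariant uniformly in $t$. We average them over $G$ and take the unitary parts of their polar decompositions.
\end{proof}

This conclusion passes to closed subgroups, and hence so does everything we prove from it. It also holds for $\D=\C$.

\subsection{A local criterion for conjugacy}

The next definition takes the place of the local characterization of absorption in \cite{FG}.

\begin{df}\label{df:coll}
Let $(A,\alpha)$ be a separable, unital $G$-algebra, and let $B\subseteq A$ be an invariant unital subalgebra. The inclusion is \emph{collapsible} if, for all compact sets $F_A\subseteq A$, $F_B\subseteq B$ and $K_G\subseteq G$, and every $\ep>0$, there is a path $(u_t)_{t\in[0,1]}$ in $\U(A)$ with $u_0=1$ and
\begin{itemize}
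\item[(C)] $\|u_tb-bu_t\|<\ep$ for all $b\in F_B$ and all $t$;
\item[(E)] $\|\alpha_g(u_t)-u_t\|<\ep$ for all $g\in K_G$ and all $t$;
\item[(A)] $\dist(u_1au_1^*,B)<\ep$ for all $a\in F_A$.
\end{itemize}
\end{df}

The following is the usual one-sided intertwining argument; compare Proposition~2.3.5 in \cite{Ror} and Section~2 in \cite{Sz1}.

\begin{lma}\label{lma:inter}
If $B\subseteq A$ is collapsible, then there is a cocycle conjugacy $\varphi\colon B\to A$ which fixes every element of $B$ that is central in $A$. If $G$ is compact, then $\varphi$ can be chosen to be a conjugacy.
\end{lma}
\begin{proof}
Fix dense sequences $(a_j)$ in $A$ and $(b_j)$ in $B$, and increasing compact sets $K_n$ whose interiors cover $G$. Choose inductively unitaries $w_n\in A$ and elements $b_{j,n}\in B$, for $j\leq n$, such that, with $z_n=w_1\cdots w_n$:
\begin{itemize}
\item $\|z_n^*a_jz_n-b_{j,n}\|<1/n$ for $j\leq n$;
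\item $w_n$ commutes to within $2^{-n}$ with $b_j$ for $j\leq n$, and with $b_{j,m}$ for $j\leq m<n$;
\item $\|\alpha_g(w_n)-w_n\|<2^{-n}$ for $g\in K_n$.
\end{itemize}
Then $\varphi(b)=\lim_n z_nbz_n^*$ defines an injective homomorphism. It is surjective, since $\|\varphi(b_{j,n})-a_j\|\leq 1/n+2^{-n}$. The limit $c_g=\lim_n z_n\alpha_g(z_n)^*$ exists uniformly on compact sets, defines a cocycle, and satisfies $\varphi\circ\alpha_g=\Ad(c_g)\circ\alpha_g\circ\varphi$.

If $G$ is compact, a unitary that is almost invariant over all of $G$ is close to an invariant one. We may then choose each $w_n$ invariant, so that $c_g=1$.
\end{proof}

\begin{lma}\label{lma:model}
For a separable, unital $G$-algebra $C$, the inclusions of $C\otimes\D\otimes1$ and of $C\otimes1\otimes\D$ into $C\otimes\D\otimes\D$ are collapsible. If $G$ is compact, then $\D^{\otimes\infty}$ is conjugate to $\D$.
\end{lma}
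\begin{proof}
Denote either inclusion by $B\subseteq A$. Theorem~\ref{thm:szabo} gives a conjugacy $\theta\colon B\to A$ and an asymptotically invariant path $(v_t)$ with $v_t\theta(b)v_t^*\to b$ for all $b\in B$. If $r$ is large, the unitaries $u_t=v_tv_r^*$ satisfy (C) and (E) for all $t\geq r$, and $u_r=1$. For $a\in A$, we have
\[\lim_{t\to\infty}u_tau_t^*=\theta^{-1}(v_r^*av_r)\in B,\]
uniformly on compact sets. Stopping the path at a large time gives (A).

It follows that $\D^{\otimes n}\subseteq\D^{\otimes(n+1)}$ is collapsible for all $n\geq1$. A compact subset of $\D^{\otimes\infty}$ is close to a finite subset of some $\D^{\otimes n}$. We move this set close to $\D^{\otimes(n-1)}$, then to $\D^{\otimes(n-2)}$, and so on, and multiply the resulting paths. Thus $\D\subseteq\D^{\otimes\infty}$ is collapsible, and Lemma~\ref{lma:inter} applies.
\end{proof}

\subsection{Gluing over the orbit space}

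We now show that collapsibility passes from fibers to bundles. Two local solutions are glued by multiplying them. The second is chosen after the first, so that it preserves what the first has achieved and corrects every intermediate stage of it.

\begin{prop}\label{prop:glue}
Let $Y$ be a finite-dimensional compact metrizable space with the trivial action. Let $A$ be a separable, unital $G$-$C(Y)$-algebra, and let $B\subseteq A$ be an invariant subalgebra containing the image of $C(Y)$. Write $B_y$ for the image of $B$ in $A_y$. If $B_y\subseteq A_y$ is collapsible for every $y\in Y$, then $B\subseteq A$ is collapsible.
\end{prop}
\begin{proof}
Set $d_y(a)=\dist(a_y,B_y)$. This is upper semicontinuous in $y$, and a partition of unity shows that $\dist(a,B)=\sup_y d_y(a)$. It therefore suffices to prove the following for $Z=Y$.

\textbf{Claim:} \emph{For every closed set $Z\subseteq Y$ and every tuple $(F_A,F_B,K_G,\ep)$, there is a path $(u_t)$ in $\U(A)$ starting at $1$ which satisfies (C) and (E), and such that $d_y(u_1au_1^*)<\ep$ for all $y\in Z$ and $a\in F_A$.}

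We argue by induction on $\dim Z$, the case $Z=\emptyset$ being trivial. Since $\ep$ is arbitrary, we may assume that $F_A$ is finite, and it is enough to obtain the estimates with $2\ep$.

For $z\in Z$, take a path in $\U(A_z)$ as in Definition~\ref{df:coll}, and lift it to a path $u^z$ in $\U(A)$ starting at $1$. By upper semicontinuity and compactness, there are an open neighborhood $O_z$ of $z$ and elements $b_{z,a}\in B$ such that, for all $y\in O_z$, the image of $u^z$ in $A_y$ satisfies (C) and (E), and
\begin{equation}\label{eq:local}
\big\|\big(u_1^za(u_1^z)^*-b_{z,a}\big)_y\big\|<\ep\qquad(a\in F_A).
\end{equation}
After shrinking $O_z$, we may assume that $\dim(Z\cap\partial O_z)<\dim Z$; see Chapter~III of \cite{HW}. Choose $O_1,\ldots,O_m$ among these sets covering $Z$, and denote the corresponding data by $u^i$ and $b_{i,a}$. The open sets $W_i=O_i\setminus\bigcup_{j<i}\overline{O_j}$ are pairwise disjoint. The closed set $Z'=Z\setminus\bigcup_iW_i$ is contained in $\bigcup_i\partial O_i$, so $\dim Z'<\dim Z$ by the sum theorem.

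Consider the compact sets
\[
F_A'=\{u^i_ta(u^i_t)^*\colon a\in F_A,\ t\in[0,1],\ i\leq m\},\qquad F_B'=F_B\cup\{b_{i,a}\colon a\in F_A,\ i\leq m\}.
\]
Note that $F_A\subseteq F_A'$. The inductive hypothesis for $Z'$ and $(F_A',F_B',K_G,\ep)$ yields a path $(v_t)$. There is an open set $V\supseteq Z'$ such that $d_y(v_1av_1^*)<\ep$ for all $y\in V$ and $a\in F_A'$.

The compact set $Z\setminus V$ is covered by the disjoint open sets $W_i$, so each $(Z\setminus V)\cap W_i$ is compact. Choose a continuous function $f_i\colon Y\to[0,1]$ which is supported in $W_i$ and equals $1$ on this set. Let $\bar u^i_t\in\U(A)$ be the image of the function $y\mapsto u^i_{tf_i(y)}$ under the multiplication homomorphism $C(Y)\otimes A\to A$. Set
\[u_t=\bar u_t^1\cdots\bar u^m_t\quad\text{and}\quad w_t=v_tu_t.\]
The image of $u_t$ in $A_y$ is $(u^i_{tf_i(y)})_y$ if $y\in W_i$, and is $1$ if $y$ lies in no $W_i$. Hence $(w_t)$ satisfies (C) and (E) with $2\ep$. To check the remaining condition, fix $a\in F_A$ and $y\in Z$.

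\underline{Case I:} $y\in V$. Then $(u_1au_1^*)_y$ is the image of an element of $F_A'$, and so $d_y(w_1aw_1^*)<\ep$.

\underline{Case II:} $y\notin V$. Then $y\in W_i$ and $f_i(y)=1$ for some $i$. By \eqref{eq:local}, the element $(u_1au_1^*)_y$ is within $\ep$ of $(b_{i,a})_y$. Since $\|v_1b_{i,a}v_1^*-b_{i,a}\|<\ep$, we get $d_y(w_1aw_1^*)<2\ep$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Regard $A$ as a $G$-$C(X/G)$-algebra. Its fiber over an orbit $O=Gx\cong G/G_x$ is $A|_O$. Given a $G_x$-equivariant isomorphism $\beta\colon A_x\to\D$, define $\Phi\colon A|_O\to C(O)\otimes\D$ by
\[\Phi(a)(gx)=\delta_g\big(\beta(\alpha_{g^{-1}}(a)_x)\big).\]
This map is well defined, equivariant and $C(O)$-linear. It is an isomorphism on each fiber, and hence a conjugacy.

Thus the fiber of $A\otimes\D$ over $O$ is $C(O)\otimes\D\otimes\D$. The subalgebras $A\otimes1$ and $C(X)\otimes\D$ have images $C(O)\otimes\D\otimes1$ and $C(O)\otimes1\otimes\D$ in it. By Lemma~\ref{lma:model} and Proposition~\ref{prop:glue}, both $A\otimes 1\subseteq A\otimes\D$ and $C(X)\otimes\D\subseteq A\otimes\D$ are collapsible. Two applications of Lemma~\ref{lma:inter} finish the proof.
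\end{proof}

\section{Equivariant bundles and their classification}

In this section, $G$ is a compact Lie group and $H$ always denotes a closed subgroup. We first deduce local triviality from Theorem~\ref{thmC}. We then show that bundles are determined by their behavior over orbits, and analyze a single orbit. Theorems~\ref{thmA} and~\ref{thmB} are proved at the end.

\begin{nota}
Set $\Hi=L^2(G)\otimes\ell^2$, and fix an invariant unit vector $e\in\Hi$. We write $\K=\K(\Hi)$, $\DD=\D\otimes\K$, and $p=1\otimes|e\rangle\langle e|\in\DD^G$. Every irreducible representation of $H$ occurs in $\Hi$ with infinite multiplicity, so restriction to $H$ gives the corresponding objects for $H$.
\end{nota}

\begin{df}\label{df:bundle}
A separable $H$-algebra $B$ is \emph{invertible} if $B\otimes\DD$ is conjugate to $B$, and $B\otimes B'$ is conjugate to $\DD$ for some separable $H$-algebra $B'$. Let $A$ be a separable $G$-$C(X)$-algebra.
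\begin{itemize}
\item[(a)] $A$ is \emph{locally trivial} if every $x\in X$ has a closed $G_x$-invariant neighborhood $N$ such that $A|_N\cong C(N)\otimes A_x$ as $G_x$-$C(N)$-algebras.
\item[(b)] $A$ is a \emph{$\delta$-bundle} if it is locally trivial and each $A_x$ is an invertible $G_x$-algebra. It \emph{has fiber $\DD$} if each $A_x$ is $G_x$-conjugate to $\DD$.
\item[(c)] $A$ satisfies \emph{Fell's condition} if every $x\in X$ has a closed $G_x$-invariant neighborhood $N$ and a $G_x$-invariant projection $q\in A|_N$ such that, for all $y\in N$, the projection $q_y$ is full and $q_yA_yq_y$ is $(G_x\cap G_y)$-conjugate to $\D$.
\end{itemize}
\end{df}

Invertible algebras are simple and nuclear, being tensor factors of $\DD$. Replacing $B'$ by $B'\otimes\DD$, we always take the inverse to be invertible too. Pullbacks and fiberwise tensor products of $\delta$-bundles are $\delta$-bundles.

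\subsection{Local triviality}

We need an equivariant form of Brown's stabilization theorem.

\begin{lma}\label{lma:stab}
Let $A$ be a separable $H$-$C(N)$-algebra, and let $q\in A^H$ be a projection which is full in $A$. Then there is a $C(N)$-linear conjugacy $A\otimes\K\to qAq\otimes\K$ fixing $q\otimes|e\rangle\langle e|$.
\end{lma}
\begin{proof}
Set $Q=qAq$. The Hilbert $Q$-module $\mathcal E=Aq$ is countably generated, satisfies $\K(\mathcal E)=A$, and splits equivariantly as $Q\oplus\mathcal E'$. Write $\Hi=\C e\oplus\Hi_0$. Kasparov's equivariant stabilization theorem \cite{Kas} gives $(Q\otimes\Hi_0)\oplus(\mathcal E'\otimes\Hi)\cong Q\otimes\Hi_0$. Adding the summand $Q\otimes e$, we obtain an equivariant unitary $\mathcal E\otimes\Hi\to Q\otimes\Hi$ fixing $q\otimes e$. It is $C(N)$-linear because it is $Q$-linear, and it induces the desired conjugacy.
\end{proof}

\begin{prop}\label{prop:fell}
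Let $X$ be a finite-dimensional compact metrizable $G$-space. If a separable $G$-$C(X)$-algebra $A$ satisfies Fell's condition, then $A\otimes\K$ is a $\delta$-bundle with fiber $\DD$. Conversely, every $\delta$-bundle with fiber $\DD$ satisfies Fell's condition.
\end{prop}
\begin{proof}
Let $x$, $N$ and $q$ be as in Fell's condition. Since $G_x$ is a compact Lie group, $N/G_x$ is finite-dimensional; see Section~1.7 of \cite{Pal}. Theorem~\ref{thmC}, for the group $G_x$, gives $q(A|_N)q\cong C(N)\otimes\D$. The projection $q$ is full in $A|_N$ because it is full in each fiber. Hence $A|_N\otimes\K\cong C(N)\otimes\DD$ by Lemma~\ref{lma:stab}. For the converse, take $q=1\otimes p$ in a local trivialization.
\end{proof}

\subsection{Reduction to orbits}

It is convenient to organize bundles into $\infty$-categories. All the categories below arise from topologically enriched ones.

\begin{nota}
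Let $X$ be a finite $G$-CW complex. We write $\Cat(X)$ for the $\infty$-category of locally trivial $G$-$C(X)$-algebras with nuclear fibers and equivariant $C(X)$-linear homomorphisms. It is symmetric monoidal under the fiberwise tensor product, with unit $C(X)$, and is contravariant in $X$ by pullback. We write $\Bun(X)$ for the $\infty$-groupoid with the same objects whose mapping spaces are the spaces of $C(X)$-linear conjugacies. Finally, $\Bun_\delta(X)$ is the union of the components of the $\delta$-bundles.
\end{nota}

Thus $\pi_0\Bun_\delta(X)$ is the set that we wish to compute.

\begin{lma}\label{lma:descent}
Let $L$ be a contractible finite CW complex, with a subcomplex $L_0$.
\begin{enumerate}
\item The $\infty$-groupoid $\Bun(G/H)$ is that of separable nuclear $H$-algebras and conjugacies, and $\Bun(G/H)\to\Bun(G/H\times L)$ is an equivalence.
\item If $X$ is obtained from $X'$ by attaching $G/H\times L$ along $G/H\times L_0$, then $\Bun(X)$ is the homotopy pullback of
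\[\Bun(X')\to\Bun(G/H\times L_0)\leftarrow\Bun(G/H\times L).\]
\item The functors $\Bun$ and $\Cat$ send $G$-homotopy equivalences to equivalences.
\end{enumerate}
The corresponding statements hold for $\Bun_\delta$.
\end{lma}
\begin{proof}
(1) A $G$-$C(G/H\times L)$-algebra is induced from its restriction to $\{H\}\times L$, and equivariant $C(G/H\times L)$-linear maps correspond to $H$-equivariant $C(L)$-linear maps of the restrictions. If the algebra is locally trivial, its restriction is an ordinary fiber bundle over $L$ with structure group $\Aut_H(B)$, for some $H$-algebra $B$. This bundle is trivial, since $L$ is contractible.

Conversely, the algebra induced from $C(L)\otimes B$ is locally trivial. Indeed, the exponential map on an $H$-invariant complement of the Lie algebra of $H$ gives a local section $s$ of $G\to G/H$ with $s(hy)=hs(y)h^{-1}$. Then $(y,b)\mapsto[s(y),b]$ is an $H$-equivariant local trivialization of $G\times_HB$.

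Finally, the space of conjugacies between two such bundles is $\Map(L,I)\simeq I$, where $I$ is the space of conjugacies between the two fibers.

(2) Given two bundles over $X$, their space of conjugacies is the strict pullback of the three corresponding spaces. By the proof of (1), restriction from $G/H\times L$ to $G/H\times L_0$ has the form $\Map(L,I)\to\Map(L_0,I)$, which is a Serre fibration. So the strict pullback is a homotopy pullback, and the comparison functor is fully faithful.

For essential surjectivity, glue a bundle $A'$ over $X'$ to a bundle over $G/H\times L$ along a given conjugacy. Choose a closed neighborhood of $L_0$ in $L$ which retracts onto $L_0$. It gives an invariant neighborhood of $X'$ in $X$ with an equivariant retraction $r$ onto $X'$. Since the second bundle is constant along $L$, the glued algebra is isomorphic to $r^*A'$ over this neighborhood. It is therefore locally trivial.

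(3) It suffices to consider the projection $X\times[0,1]\to X$. The complex $X\times[0,1]$ is obtained from $X\times\{0\}$ by attachments as in (2), with both $L$ and $L_0$ contractible. By (1) and (2), the map $\Bun(X)\to\Bun(X\times[0,1])$ is an equivalence. In particular, $\Cat(X)\to\Cat(X\times[0,1])$ is essentially surjective. It is fully faithful because it maps each space of homomorphisms to its free path space, as the constant paths.

The last assertion follows because invertibility is a condition on fibers which is preserved under restriction to subgroups.
\end{proof}

\subsection{Bundles over an orbit}

The next lemma, and the way it is used in Proposition~\ref{prop:orbit}, follow Section~2 of \cite{DP1}. For equivariant automorphism groups, see also \cite{EP2,Kam}.

\begin{lma}\label{lma:path}
There is a continuous path $(\psi_t)_{t\in[0,1]}$ of equivariant homomorphisms $\DD\to\DD\otimes\DD$ with $\psi_0(x)=x\otimes p$ and $\psi_1(x)=p\otimes x$, such that $\psi_t$ is a conjugacy for $0<t<1$ and $\psi_t(p)=p\otimes p$ for all $t$.
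\end{lma}
\begin{proof}
Theorem~\ref{thm:szabo} gives the analogous path of unital maps $\D\to\D\otimes\D$. It remains to find a strongly continuous path of equivariant isometries $W_t\colon\Hi\to\Hi\otimes\Hi$, unitary for $0<t<1$, with $W_0\xi=\xi\otimes e$, $W_1\xi=e\otimes\xi$ and $W_te=e\otimes e$.

Set $\Hi_0=e^\perp$ and $\Hi_1=(e\otimes e)^\perp$. The representation $\Hi_0$ and the complement of $W_0\Hi_0$ in $\Hi_1$ are both isomorphic to $L^2(G)\otimes L^2(0,1)$. Restricting a function to $(0,1-t)$ and to $(1-t,1)$, and rescaling both pieces, defines unitaries $L^2(0,1)\to L^2(0,1)\oplus L^2(0,1)$. As $t\to0$, they converge strongly to the inclusion of the first summand. Thus $W_0|_{\Hi_0}$ is the limit of a path of equivariant unitaries $\Hi_0\to\Hi_1$, and the same holds for $W_1|_{\Hi_0}$. We can join the two paths, since the unitary group of the von Neumann algebra $\mathcal B(\Hi_0)^G$ is connected.
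\end{proof}

In particular, $\psi_0$ and $\psi_1$ are equivariant homotopy equivalences. This says that the map $C(X)\to C(X)\otimes\DD$ given by $p$ is an \emph{idempotent object} of $\Cat(X)$. (For the trivial group and $\D=\C$, this point of view is taken in \cite{Bu}.) We use the following general facts from Section~4.8.2 of \cite{Lur}. An idempotent object carries a unique commutative algebra structure with the given unit. Tensoring with it is a symmetric monoidal localization onto a full subcategory, here denoted $\Cat_\delta(X)$, of which it is the tensor unit. These constructions are natural in $X$.

Over $G/H$, the invertible $H$-algebras are invertible objects of $\Cat_\delta(G/H)$. Let $P_H$ be the space of projections in $\DD^H$, that is, the space of equivariant homomorphisms $\C\to\DD$. By the universal property of localization, evaluation at $p$ is an equivalence
\begin{equation}\label{eq:end}
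\mathrm{End}_H(\DD)\simeq P_H
\end{equation}
of $E_\infty$-monoids. The product on $V_H=\pi_0P_H$ is $[q][q']=[\psi_{1/2}^{-1}(q\otimes q')]$. Under \eqref{eq:end}, the homotopy equivalences correspond to the union $P_H^\times$ of the invertible components.

\begin{lma}\label{lma:swindle}
Let $C$ be a separable, simple $H$-algebra, and let $q\in C^H$ be a projection. Suppose that $qCq\otimes Q'$ is conjugate to $\D$ for some unital $H$-algebra $Q'$. Then there is a conjugacy $C\otimes\DD\to\DD$ sending $q\otimes p$ to $p$.
\end{lma}
\begin{proof}
Set $Q=qCq$. By Lemma~\ref{lma:model}, there are conjugacies
\[Q\otimes\D\cong Q\otimes(Q'\otimes Q)^{\otimes\infty}\cong(Q\otimes Q')^{\otimes\infty}\cong\D.\]
Now apply Lemma~\ref{lma:stab} to the full projection $q\otimes1$ in $C\otimes\D$.
\end{proof}

\begin{prop}\label{prop:orbit}
\leavevmode
\begin{enumerate}
\item Evaluation at $p$ is a weak equivalence $\Aut_H(\DD)\to P_H^\times$.
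\item For an invertible $H$-algebra $B$, the inclusion of $\Aut_H(B)$ into the space of equivariant homotopy equivalences of $B$ is a weak equivalence.
\item Equivariantly homotopy equivalent invertible $H$-algebras are conjugate.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B=B_0\otimes\DD$ for a separable $H$-algebra $B_0$, and abbreviate $\id_{B_0}\otimes\psi_t$ to $\psi_t$. For $\varphi\in\Aut_H(B)$ and $0<t<1$, set
\[h_t(\varphi)=\psi_t^{-1}\circ(\varphi\otimes\id_\DD)\circ\psi_t\in\Aut_H(B).\]
For $b\in B$, we have
\[\|h_t(\varphi)(b)-\varphi(b)\|=\|(\varphi\otimes\id)(\psi_t(b))-\psi_t(\varphi(b))\|.\]
The right-hand side is jointly continuous in $(t,\varphi)$ and vanishes at $t=0$. So $h_0(\varphi)=\varphi$ extends $h$ continuously, and $h_{1/2}$ is homotopic to the identity. It follows that
\begin{equation}\label{eq:tensor}
\Aut_H(B)\to\Aut_H(B\otimes\DD),\quad\varphi\mapsto\varphi\otimes\id,\quad\text{is a homotopy equivalence.}
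\end{equation}
If $B=\DD$ and $\varphi(p)=p$, then $h_t(\varphi)(p)=p$. Moreover,
\[\|h_t(\varphi)(b)-b\|=\|(\varphi\otimes\id)(\psi_t(b))-\psi_t(b)\|,\]
and the right-hand side vanishes at $t=1$. Hence the stabilizer of $p$ in $\Aut_H(\DD)$ is contractible.

(1) Homotopies of families of projections in $\DD^H$ are implemented by paths of unitaries in its unitization. Thus evaluation at $p$ is a Serre fibration, and its nonempty fibers are translates of the stabilizer. It is therefore a weak equivalence onto a union of components, which is contained in $P_H^\times$ by \eqref{eq:end}.

Let $q\in P_H^\times$, and choose $q'$ such that $q\otimes q'$ is homotopic to $p\otimes p$. Then $q\DD q\otimes q'\DD q'$ is conjugate to $\D\otimes\D\cong\D$. Lemma~\ref{lma:swindle} gives a conjugacy $\beta\colon\DD\otimes\DD\to\DD$ with $\beta(q\otimes p)=p$. The automorphism $\varphi=\beta\circ\psi_{1/2}$ sends $q$ into the component of $\beta(\psi_0(q))=p$. So $\varphi^{-1}(p)$ lies in the component of $q$.

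(2) For $B=\DD$, this follows from (1) and \eqref{eq:end}. In general, let $B'$ be an inverse of $B$, and consider the maps
\[\Aut_H(B)\to\Aut_H(B\otimes B')\to\Aut_H(B\otimes B'\otimes B)\to\Aut_H(B\otimes B'\otimes B\otimes B')\]
given by tensoring with the identity. The composition of any two consecutive maps is an equivalence by \eqref{eq:tensor}, and hence so is the first map. The corresponding map on spaces of homotopy equivalences is also an equivalence, since $B'$ is invertible in $\Cat_\delta(G/H)$. This reduces the statement to the case of $B\otimes B'\cong\DD$.

(3) Let $B_1$ and $B_2$ be homotopy equivalent, with inverses $B_1'$ and $B_2'$. Set $C=B_1\otimes B_2'$ and $C'=B_1'\otimes B_2$. There are equivariant homotopy equivalences $f\colon\DD\to C$ and $f'\colon\DD\to C'$. Put $q=f(p)$ and $q'=f'(p)$. After identifying $C\otimes C'$ with $\DD$, the map $(f\otimes f')\circ\psi_{1/2}$ is a homotopy equivalence of $\DD$, so $q\otimes q'\in P_H^\times$. By (1), this projection is the image of $p$ under an equivariant automorphism. Hence $qCq\otimes q'C'q'$ is conjugate to $\D$. Lemma~\ref{lma:swindle} gives $C\cong C\otimes\DD\cong\DD$, and therefore $B_1\cong C\otimes B_2\cong B_2$.
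\end{proof}

\subsection{The classifying theory}

We can now assemble the orbits. A functor on finite $G$-CW complexes which inverts $G$-homotopy equivalences descends to the $\infty$-category of finite $G$-spaces; see Proposition~1.3.4.7 in \cite{Lur}. By Elmendorf's theorem \cite{Elm}, $G$-spaces are presheaves on the orbit $\infty$-category. Consequently, if $F$ is a presheaf of spaces or spectra on orbits, then
\[X\mapsto\lim_{G/H\to X}F(G/H)\]
extends $F$, is homotopy invariant, and sends homotopy pushouts to pullbacks. For a presheaf of spectra, the homotopy groups of this extension form a $G$-equivariant cohomology theory.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is Proposition~\ref{prop:fell}.

(2) The invertible objects of $\Cat_\delta(G/H)$ and their equivalences form a grouplike $E_\infty$-space. The components represented by invertible $H$-algebras form a subgroup of its $\pi_0$. Let $b(G/H)$ be the connective spectrum associated to these components. By part (3) of Lemma~\ref{lma:descent}, this is a presheaf on the orbit $\infty$-category. Define
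\[E^n_\delta(X)=\pi_{1-n}\Big(\lim_{G/H\to X}b(G/H)\Big).\]
Parts (2) and (3) of Proposition~\ref{prop:orbit} say that $\Bun_\delta(G/H)\to\Omega^\infty b(G/H)$ is an equivalence. Restriction to orbits therefore gives a natural map
\begin{equation}\label{eq:compare}
\Bun_\delta(X)\to\lim_{G/H\to X}\Bun_\delta(G/H)\simeq\Omega^\infty\lim_{G/H\to X}b(G/H),
\end{equation}
which is compatible with tensor products and is an equivalence for orbits. By Lemma~\ref{lma:descent}, both sides are homotopy invariant and send cell attachments to pullbacks. Induction on the dimension of $X$, and then on the number of top-dimensional cells, shows that \eqref{eq:compare} is an equivalence for every $X$. Taking $\pi_0$ proves (2).

(3) The cases $n\geq1$ are clear from the construction. For $k\geq0$, part (1) of Proposition~\ref{prop:orbit} gives
\[E_\delta^{-k}(G/H)\cong\pi_k(\Aut_H(\DD))\cong\pi_k(P_H^\times,p).\]
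This settles $k=0$. The algebra $\DD^H$ is stable, and $p\DD^Hp=\D^H$. As for any projection in a stable $C^*$-algebra, the space of $v\in\DD^H$ with $v^*v=p$ is weakly contractible, and $v\mapsto vv^*$ makes it a principal $\U(\D^H)$-bundle over the component of $p$. Hence $\pi_k(P_H^\times,p)\cong\pi_{k-1}(\U(\D^H))$ for $k\geq1$.
\end{proof}

To compare $E_\delta$ with $K$-theory, we fix a model for the latter. By \cite{LN,Bu}, there is a symmetric monoidal functor from the topologically enriched category of separable $C^*$-algebras, with the maximal tensor product, to a stable $\infty$-category $\mathrm{KK}$. The mapping spectrum from $\C$ is a lax symmetric monoidal functor $\mathbf K$ with $\pi_*\mathbf K=K_*$. The fixed point functor on $\Cat(X)$ is also lax symmetric monoidal, compatibly with pullbacks. Applying both functors to the commutative algebra $C(X)\otimes\DD$, we obtain $E_\infty$-ring spectra
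\[R_\delta(X)=\mathbf K\big((C(X)\otimes\DD)^G\big),\]
natural in $X$. By the Green--Julg theorem, their homotopy groups are $K_*^G(C(X)\otimes\D)$. For $\D=\C$, this is equivariant $K$-theory with the product induced by tensor products, and we denote it by $KU_G(X)$. We write $\gl(R_\delta)^*$ for the cohomology theory associated to the presheaf $G/H\mapsto\gl(R_\delta(G/H))$.

We need the following results of Jiang \cite[Theorems~1--3]{Jia}. In a unital $\ZZ$-stable $C^*$-algebra $Q$, full projections with the same $K_0$-class are equivalent, and stabilization induces isomorphisms $\pi_{k-1}(\U(Q))\cong K_k(Q)$ for $k\geq1$.

\begin{thm}\label{thm:units}
Suppose that $\delta$ is conjugate to $\delta\otimes\id_\ZZ$ and that $p$ is full in $\DD^G$. Then there is a natural map of spectra
\[\tau_{\geq0}\Sigma^{-1}b(G/H)\to\gl(R_\delta(G/H))\]
which is an isomorphism on $\pi_k$ for $k\geq1$. On $\pi_0$ it is injective, and its image consists of the units $x\in K_0^H(\D)$ such that $x$ and $x^{-1}$ are classes of full projections in $\DD^H$.

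If $\delta$ is moreover conjugate to $\delta\otimes\id_{\Oi}$, then this map is an equivalence, and the $\delta$-bundles over $X$ with fiber $\DD$ are classified by $\gl(R_\delta)^1(X)$.
\end{thm}
\begin{proof}
By \eqref{eq:end}, the spectrum $\tau_{\geq0}\Sigma^{-1}b(G/H)$ corresponds to the grouplike $E_\infty$-space $P_H^\times$. The functor to $\mathrm{KK}$ gives a natural map of multiplicative $E_\infty$-monoids
\[P_H=\mathrm{Hom}(\C,\DD^H)\to\Omega^\infty\mathbf K(\DD^H),\]
which sends a family of projections to its $K_0$-class. Passing to units gives the map in the statement.

Since $\DD^G$ contains an approximate unit for $\DD$, the projection $p$ is full in $\DD^H$. Thus $\DD^H$ is the stabilization of the unital $\ZZ$-stable algebra $\D^H$. For $k\geq1$, the clutching isomorphism $\pi_k(P_H,p)\cong\pi_{k-1}(\U(\D^H))$ identifies our map on $\pi_k$, up to sign, with stabilization. It is an isomorphism by Jiang's results.

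By part (1) of Proposition~\ref{prop:orbit}, every projection in $P_H^\times$ is the image of $p$ under an automorphism of $\DD^H$, and hence is full. Cancellation shows that the map on $\pi_0$ is injective, and its image is contained in the stated set. Conversely, let $q$ and $q'$ be full projections with mutually inverse classes. For some $n$, the projection $p$ is subequivalent to both $q^{\oplus n}$ and $q'^{\oplus n}$. Then $p\otimes p$ is subequivalent to $(q\otimes q')^{\oplus n^2}$, so $q\otimes q'$ is full in $(\DD\otimes\DD)^H$. By cancellation, it is equivalent to $p\otimes p$, and hence homotopic to it by stability. Thus $q\in P_H^\times$.

If $\delta$ absorbs $\id_{\Oi}$, then $\D^H$ is properly infinite, and every $K_0$-class is represented by a full projection \cite{Cun}. So the map is an equivalence. Under \eqref{eq:compare}, the bundles with fiber $\DD$ correspond to the limit of the identity components of the spaces $\Omega^\infty b(G/H)$. These components are naturally equivalent to $\Omega^\infty\Sigma\,\gl(R_\delta(G/H))$, and the last assertion follows.
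\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Realize $\Oi$ as the algebra generated by a linear family $s(\xi)$, for $\xi\in\Hi$, with $s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$. Let $\gamma$ be the quasi-free action given by $\gamma_g(s(\xi))=s(g\xi)$. The action $\gamma^{\otimes\infty}$ is strongly self-absorbing; see \cite{GS} and Example~3.5 in \cite{Kam}. Hence so is
\[\delta=\gamma^{\otimes\infty}\otimes\id_{\Oi},\]
which acts on an algebra $\D\cong\Oi$. It absorbs $\id_{\Oi}$ and $\id_\ZZ$, and is therefore unitarily regular by Proposition~2.19 in \cite{Sz2}.

Let $W\subseteq\Hi$ be a finite-dimensional invariant subspace, with orthonormal basis $(w_i)$ and orthogonal projection $r_W$. Using the first tensor factor of $\D$, set
\[v=\sum_is(w_i)\otimes|e\rangle\langle w_i|\in\DD^G.\]
Then $v^*v=1\otimes r_W$ and $vv^*\leq p$. The projections $1\otimes r_W$ form an approximate unit, so $p$ is full in $\DD^G$, and Theorem~\ref{thm:units} applies.

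By \cite{Pim}, the unital map $\C\to(\Oi,\gamma)$ is a $KK^G$-equivalence. The same then holds for finite tensor powers, and for $\C\to(\Oi,\id)$. By continuity of $K$-theory, $\C\to\D$ induces an isomorphism on $K^H_*$ for every $H$. Thus the map of idempotent algebras $\K\to\DD$ induces natural equivalences of $E_\infty$-rings $KU_G(G/H)\simeq R_\delta(G/H)$. This finishes the proof.
\end{proof}

We close with a computation in which the stabilizers vary and the fiber is stably finite. Bundles of this kind were constructed in \cite{EP1}.

\begin{eg}
Let $G=SU(2)$ act on $X=G$ by conjugation, and let $T$ be a maximal torus. Then $X$ consists of two fixed points and one cell $G/T\times[0,1]$. By Theorem~\ref{thmA} and the Mayer--Vietoris sequence, the bundles with fiber $\DD$ form the cokernel of the restriction map $V_G^\times\to V_T^\times$.

Take $\D=\mathrm{End}(W)^{\otimes\infty}$ for $W=\Lambda^*\C^2$, whose character is $t^{-1}(1+t)^2$. Then $V_H$ is the multiplicative monoid of finite-dimensional representations of $H$, with $W$ inverted. Hence $V_T^\times$ is freely generated by $t$ and $1+t$. Since $R(G)=\mathbb Z[W]$, the group $V_G^\times$ is generated by $W$. The bundles therefore form an infinite cyclic group, generated by the one with clutching class $1+t$. Its tensor square has clutching class $t$, and is the classical twist of level one tensored with $\D$.
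\end{eg}

\end{document}
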